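\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{A toric degeneration of the moduli of spin bundles on a curve}
\author{Claude}
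\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for every $N\ge5$ the moduli space of semistable parabolic $\Spin_N$-bundles, in any genus, has a flat degeneration to an irreducible toric variety, not necessarily normal. The degeneration comes from a full rank valuation with finitely generated value semigroup on the algebra of three point conformal blocks. Finite generation is deduced from a criterion for log Calabi--Yau rings that allows the intermediate degenerations to be non-normal.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the limit of the moduli space $M_G(C)$ of semistable $G$-bundles when the curve $C$ breaks into three pointed lines. For every spin group we show that the limit can be taken to be a toric variety.

We begin with some history. Gieseker \cite{Gi} studied rank two bundles by letting the curve acquire a node. For a general simple, simply connected group, Solis \cite{So} completed the moduli stack over such a family using an embedding of the loop group, and Balaji \cite{Ba} constructed a flat degeneration of the coarse space. A different family of limits comes from conformal blocks. These are the sections of line bundles on the moduli stack, and they extend to all stable curves \cite{TUY}. Their direct sum is an algebra \cite{M1}. It was shown to be finitely generated by Belkale and Gibney \cite{BG} and Moon and Yoo \cite{MY} in type $A$, and by Zhang and Zhou \cite{ZZ} for all classical groups.

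One would like to keep degenerating until only combinatorics is left. The model is the work of Jeffrey and Weitsman \cite{JW}, who recognized the Verlinde numbers of $SL_2$ as lattice point counts. Toric degenerations for $SL_2$ were found by Sturmfels and Xu \cite{SX} in genus $0$ and by Manon \cite{M1} in general. Manon also reduced the problem for any $G$ to a single ring, the algebra $R$ of conformal blocks on $(\PP^1;0,1,\infty)$; see also \cite{BH}. At this point the curve has no moduli left, and factorization says nothing more. The ring $R$ is already toric for $SL_2$. It was treated for $SL_3$ in \cite{M2}, and Fei \cite{Fe} has recently studied type $A$ by means of theta bases. We know of no earlier construction for orthogonal groups of arbitrary rank.

Our contribution is such a construction. From now on $G=\Spin_N$ with $N\ge5$. Following \cite{An}, and unlike \cite{M1}, we do not ask a toric variety to be normal.

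\begin{thm}\label{t:three}
The algebra $R$ has a full rank valuation, refining the grading by level and weights, whose associated graded ring is the algebra $\C[\Sigma]$ of a finitely generated subsemigroup $\Sigma$ of a lattice.
\end{thm}

Let $\Gamma$ be a connected trivalent graph, possibly with legs. Put a copy of $\Sigma$ at each vertex. Let $\Sigma_\Gamma$ consist of the tuples that have the same level at all vertices and dual weights at the two ends of each edge.

\begin{thm}\label{t:main}
Let $(C,\vec p)$ be a stable pointed curve over $\C[[s]]$ with smooth generic fiber, whose special fiber is a union of three pointed lines with dual graph $\Gamma$. After a finite base change, the algebra of conformal blocks of the generic fiber extends to a flat, finitely generated, graded algebra with special fiber $\C[\Sigma_\Gamma]$.
\end{thm}

\begin{cor}\label{c:main}
In this situation, for any level and parabolic weights, the moduli space of semistable parabolic $\Spin_N$-bundles on the generic fiber is either empty or has a flat projective degeneration to a reduced, irreducible toric variety. Every Verlinde number of $\Spin_N$ is the number of elements of $\Sigma_\Gamma$ of the corresponding degree.
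\end{cor}

In particular the degrees of these moduli spaces are normalized volumes of slices of one rational polyhedral cone. For the unitary group, formulas for the volume as a sum of volumes of polytopes were found by Fran\c cois and Tarrago \cite{FT}. We do not determine the inequalities of our cone.

The idea of the proof is as follows. We write down a divisor that makes $\Spec R$ log Calabi--Yau, and we degenerate along a sequence of its log canonical places. Each single step is finitely generated by the minimal model program, but a composite of such steps need not be \cite{AZ}. The finite generation theorems of Liu, Xu and Zhuang \cite{LXZ,XZ} produce normal limits, and our steps need not have normal limits. We therefore normalize after each step. The criterion of Section \ref{s:crit} says that nothing is lost, provided the later valuations are totally ramified along the maps by which the normalization is glued. For spin groups these maps come from square roots of Gram determinants. The divisor is designed so that the values of these determinants are independent modulo $2$.

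Section 2 fixes conventions and Section 3 collects the results we quote. Section 4 proves the criterion. Section 5 constructs the divisor, and Section 6 constructs the valuation and proves the theorems.

\section{Conventions and notation}

\subsection{Volume forms}
Fields are finitely generated over $\C$. A \emph{volume form} $\Omega$ on a field $K$ of transcendence degree $d$ is a square root of a nonzero element of $(\Omega_K^d)^{\otimes2}$, taken up to a constant. The log discrepancy of a divisorial valuation $u$ is $1+\ord_u\Omega$. We call $\Omega$ \emph{logarithmic} if this is always nonnegative, and we call $u$ an \emph{lc place} if it is zero. The residue of a logarithmic form at an lc place is a logarithmic form on the residue field. We use two standard facts.

\begin{itemize}
\item[(V1)] In a finite extension of $K$, log discrepancies are multiplied by ramification indices.
\item[(V2)] If $\Omega$ is logarithmic, so is $\Omega\wedge d\log y_1\wedge\dots\wedge d\log y_r$ on $K(y)$. Its lc places are the nontrivial valuations $\sum h_\chi y^\chi\mapsto\min(u(h_\chi)+\langle\eta,\chi\rangle)$, where $u$ is trivial or a multiple of an lc place of $\Omega$. Those with $u$ trivial are called \emph{weight valuations}.
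\end{itemize}

We call $\Omega$ \emph{toric} if it equals $\bigwedge d\log y_i$ on a finite extension $\C(y_1,\dots,y_d)$ of $K$. Then $\Omega$ is logarithmic, its lc places are the restrictions of monomial valuations, and its residues are toric.

\subsection{Flags and graded rings}
A \emph{flag} on $K$ is a sequence of fields $K=K_0,K_1,\dots,K_d=\C$ together with divisorial valuations $u_i$ on $K_{i-1}$ with residue field $K_i$. It defines a lexicographic valuation on each $K_i$, which we always write $v$. The \emph{residues} of a subring $A_0\subset K$ are the rings $A_i\subset K_i$, where $A_i$ is the image of $\{h\in A_{i-1}:u_i(h)\ge0\}$.

A \emph{graded domain} is a finitely generated domain $R=\bigoplus_\chi R_\chi$, graded by a lattice generated by its degrees, with $R_0=\C$ and pointed cone of degrees. Its \emph{field of invariants} $K$ consists of the ratios of homogeneous elements of equal degree. We have $\Frac R=K(y)$ with $y^\chi$ homogeneous of degree $\chi$. A volume form $\Omega$ on $K$ gives $\Omega_R=\Omega\wedge\bigwedge d\log y_i$. A flag on $K$ gives the semigroup
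\[
\Sigma(R,v)=\{(\chi,v(x/y^\chi)):0\ne x\in R_\chi\},
\]
whose algebra is the associated graded ring of $R$. Like any subsemigroup of a lattice, it is finitely generated exactly when the cone it generates is rational polyhedral.

\subsection{The group}
Let $n=\lfloor N/2\rfloor$ and $V=\C^N$, with bilinear form $(\,,)$ and $q(x)=(x,x)$. Choose orthogonal hyperbolic planes $H_i=\langle e_i,e_{-i}\rangle$ for $1\le i\le n$, and a unit vector $e_0$ orthogonal to them if $N$ is odd. Let $T$, $U$, $\rho$ and $\theta$ be the maximal torus, the maximal unipotent subgroup, the Weyl vector and the highest root.

The flag variety $\cB$ consists of isotropic flags $F^1\subset\dots\subset F^n$, with $F^n$ in a fixed family if $N$ is even. We write $\phi_c$ for a Pl\"ucker vector of $F^c$ and $\iota$ for contraction. On a flag variety or a projective space, $\omega$ denotes the standard nowhere vanishing top form with values in the anticanonical bundle.

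\section{Facts about conformal blocks and log canonical pairs}

\subsection{Conformal blocks}
We use the following results.
\begin{itemize}
\item[(C1)] The conformal blocks of all levels and weights form a sheaf of graded algebras on the moduli stack of stable pointed curves, whose graded pieces are vector bundles. Over a smooth curve the fiber is the Cox ring of the stack of quasi-parabolic $G$-bundles, and $\Proj$ of the subalgebra along a ray of degrees is the corresponding moduli space. Over the curve with trivalent graph $\Gamma$, the fiber has a multiplicative filtration whose associated graded ring is the part of $\bigotimes_{\text{vertices}}R$ with equal levels and dual weights along edges \cite{M1}.
\item[(C2)] For classical $G$ the algebra $R$ is finitely generated \cite[Theorem 5.1]{ZZ}.
\end{itemize}

Let $X_1,\dots,X_n$ be the negative simple root vectors and $X_0$ a highest root vector. For $\psi\in\cO(G/U)$ let $\deg_a\psi$ be the largest $k$ with $X_a^k\psi\ne0$. Take a $G$-invariant section of weight $(\lambda,\mu,\nu)$ on $\cB^3$, and fix its first two arguments to be the standard pair of opposite flags. By \cite{PRV}, this identifies such sections with the vectors $\psi\in V_\nu^*$ of weight $\lambda+w_0\mu$ such that $\deg_a\psi\le\lambda_a$ for $a\ge1$, where $\lambda_a$ are the Dynkin labels.

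The conformal blocks of level $\ell$ are cut out by the further condition $\deg_0\psi\le\lambda_0:=\ell-\lambda(\theta^\vee)$; see \cite[\S4]{Be} and \cite{FF}. This condition is symmetric in $\mu$ and $\nu$, and by $\mathfrak{sl}_2$ theory it forces both to have level at most $\ell$. The identification respects products \cite{M1}. Thus
\begin{equation}\label{e:R}
R=\bigoplus_{\lambda_0,\dots,\lambda_n\ge0}\{\psi\in\cO(G/U):\deg_a\psi\le\lambda_a\text{ for all }a\}\;t_0^{\lambda_0}\cdots t_n^{\lambda_n}.
\end{equation}
This is a graded domain with field of invariants $K=\C(\cB)^T=\C(\cB^3)^G$. It is normal, because it is cut out of $\cO(G/U)[t^{\pm1}]$ by the valuations $\lambda_a-\deg_a$.

\subsection{Log canonical pairs}
Let $(X,\Delta)$ be a log canonical pair with $X$ affine.
\begin{itemize}
\item[(M1)] If $u$ is an lc place, then $\bigoplus_{k\ge0}\{x\in\cO(X):u(x)\ge k\}$ is finitely generated.
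\item[(M2)] Let $X'$ be a component of $\Delta$ of coefficient one. The different on its normalization is effective. The lc centers of $(X,\Delta)$ strictly inside $X'$ are the images of the lc centers of the different.
\item[(M3)] An lc center is normal away from the smaller lc centers \cite[Theorem 9.1]{Fu}.
\end{itemize}
Statement (M2) is adjunction together with its inversion \cite{Ka}. For (M1), take a $\Q$-factorial dlt model $(Y,\Delta_Y)$ on which $u$ is a divisor $E$. Since $K_Y+(\Delta_Y-E)+E\sim_{\Q,X}0$, the pair $(Y,\Delta_Y-E)$ has a good minimal model over $X$ by \cite[Theorem 1.1]{Bi} or \cite[Theorem 1.6]{HX}. Hence the section ring of $-E$ is finitely generated.

\section{A criterion for finite generation}\label{s:crit}

\begin{prop}\label{p:crit}
Let $R$ be a normal graded domain whose field of invariants $K$ has transcendence degree $d\ge1$. Let $\Omega$ be a logarithmic form on $K$, and $f\in R$ a nonzero homogeneous element with $-\dv\Omega_R\ge\epsilon\dv f$ on $\Spec R$ for some rational $\epsilon>0$. Take a flag on $K$ with $K_{d-1}$ rational, such that $u_1,\dots,u_{d-1}$ are lc places of $\Omega$ and of its successive residues $\Omega_i$. Let $A_i$ be the residues of $A_0=R[1/f]_0$. Assume for $1\le i\le d-1$ that
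\begin{itemize}
\item[(a)] no lc place of $\Omega_i$ is nonnegative on $A_i$;
\item[(b)] every $h\in K_i$ is algebraic over $\Frac A_i$, and its conjugates all have the same value under an extension of $v$ to an algebraic closure.
\end{itemize}
Then $\Sigma(R,v)$ is finitely generated.
\end{prop}

Condition (b) holds if $K_i/\Frac A_i$ is finite and $v$ is totally ramified in it.

\begin{proof}
We use induction on $d$. Suppose $d=1$. By \cite{AH}, $R_\chi=H^0(\PP^1,\lfloor D(\chi)\rfloor)$ for a $\Q$-divisor $D(\chi)=\sum D_p(\chi)\,p$ that is piecewise linear in $\chi$. If $v=\ord_p$, the cone generated by $\Sigma(R,v)$ is given by $-D_p(\chi)\le v\le\sum_{p'\ne p}D_{p'}(\chi)$. So it is rational polyhedral.

Now let $d\ge2$. Extend $u_1$ by (V2) to an lc place $u$ of $\Omega_R$, with $\eta$ so large that $u\ge0$ on $R$. By (M1),
\[
\cX=\Spec\bigoplus_{k\in\Z}\{x\in R:u(x)\ge k\}\,s^{-k}
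\]
is a normal variety. The divisor $X'=\{s=0\}$ is the spectrum of $R'=\gr_uR$. This is a graded domain with one more grading, its field of invariants is $K_1$, and $\Sigma(R,v)\cong\Sigma(R',v)$.

The form $\Omega_R\wedge d\log s$ is logarithmic. It has a simple pole along $X'$, with residue $(\Omega_1)_{R'}$. Put $\tilde f=fs^{-u(f)}$, and let $f'\ne0$ be its restriction to $X'$. Then
\[
\Delta=-\dv(\Omega_R\wedge d\log s)-\epsilon\dv\tilde f
\]
is effective, contains $X'$ with coefficient one, and makes $(\cX,\Delta)$ log canonical. By (M2), the normalization $\bar R$ of $R'$ satisfies $-\dv(\Omega_1)_{\bar R}\ge\epsilon\dv f'$. Also $\bar R[1/f']_0\supset R'[1/f']_0=A_1$, and (a) and (b) persist when the $A_i$ are enlarged. By induction $\Sigma(\bar R,v)$ is finitely generated. It remains to show that each of its elements has a multiple in $\Sigma(R',v)$.

We first find the lc centers of $(\cX,\Delta)$ strictly inside $X'$. By (M2) they are the centers of the lc places of $(\Omega_1)_{R'}$ that are nonnegative on $R'$ and zero on $f'$. Such a place is nonnegative on $A_1$. By (a) and (V2) it is a weight valuation. For a face $\Phi$ of the cone of degrees, let $R'_\Phi$ be the sum of the graded pieces with degree in $\Phi$; it is both a subring and a quotient of $R'$. We conclude that the lc centers in $X'$ are exactly the $\Spec R'_\Phi$ with $\deg f'\in\Phi$. By (M3), each of them is normal away from the smaller ones.

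Let $x\in\bar R$ be nonzero and homogeneous, and let $\Phi$ be the smallest face containing $\deg x$ and $\deg f'$. Replacing $x$ by a power, write $x=hx_0$ with $h\in K_1$ and $x_0\in R'_\Phi$ homogeneous. A homogeneous integral equation for $x$ over $R'$ has its coefficients in $R'_\Phi$. So the norm $x'$ of $x$ over $\Frac R'_\Phi$ is a homogeneous element of the normalization of $R'_\Phi$. The field $\Frac R'_\Phi$ contains $A_1$. By (b), the degree and value of $x'$ are therefore a positive multiple of those of $x$.

No smaller face containing $\deg f'$ contains $\deg x'$. Hence $x'$ vanishes over all the smaller lc centers, and so over the non-normal locus of $\Spec R'_\Phi$. A power of $x'$ then lies in the conductor, and in particular in $R'$.
\end{proof}

\section{A log Calabi--Yau structure on triples of flags}

\subsection{The divisor}
For $(F_+,F_-,F)\in\cB^3$ put $E_{2a}=F_+^a+F_-^a$ and $E'_j=E_{N-j}^\perp$. We use two \emph{chains} of subspaces:
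\[
E_j\quad(j\text{ even},\ 0<j\le N/2),\qquad\qquad E_j'\quad(j\equiv N\bmod2,\ 0<j<N/2).
\]
Objects attached to the second chain carry a prime when the distinction matters. Otherwise definitions and products run over both chains. If $F_\pm$ is the standard pair, the largest members of the two chains are orthogonal, and the complement of their sum is the plane $H=H_{\lfloor n/2\rfloor+1}$.

The wedge product and the Hodge star give a Pl\"ucker vector $\varepsilon_j$ of $E_j$, bilinear in those of $F_\pm$. Define
\[
P_j=\langle\varepsilon_j,\phi_j\rangle\quad(j<N/2),\qquad
\xi_j=\iota_{\phi_{j-1}}\varepsilon_j,\qquad Q_j=q(\xi_j)\quad(j\ge2).
\]
The vector $\xi_j$ is nonzero exactly when $\varepsilon_j\ne0$ and $E_j\cap(F^{j-1})^\perp$ is a line, and then it spans that line. Put $\kappa=1$ if $4\mid N$ and $\kappa=0$ otherwise, and set
\[
f^\circ=Q_n^\kappa\prod_{j<N/2}P_j^2\prod_{j\ge2}Q_j.
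\]
For odd $N$ let $f_0=f^\circ$.

For even $N$ we make a change, whose purpose will appear in Lemma \ref{l:ram}. \emph{Mark} each even $j$ with $4\le j\le n$ in exactly one chain: the largest in the first chain, the next in the second, and so on alternately. If $j\ge6$ is marked, call $\{j,j-2\}$ a \emph{pair} of that chain. The pairs are disjoint and do not contain the index $2$. Obtain $f_0$ from $f^\circ$ by replacing $Q_jQ_{j-2}$ with $Q_jQ_{j-2}-(\xi_j,\xi_{j-2})^2$ for each pair.

In each of the three flags, $f_0$ has degree $4$ in the $c$-th Pl\"ucker vector for $c<n$. In the $n$-th it has degree $2$ if $N$ is odd and $0$ if $N$ is even. So $f_0$ has weight $(4\rho,4\rho,4\rho)$. The set $\cU=\{f_0\ne0\}\subset\cB^3$ is therefore affine. For the standard pair $F_\pm$, the form $\omega_\cB/\sqrt{f_0}$ is $T$-invariant. Dividing by the Haar form of $T$ gives a volume form $\Omega$ on $K$.

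\begin{lemma}\label{l:div}
The element $f=f_0\prod t_a^4$ lies in $R$. We have $-\dv\Omega_R=\frac12\dv f$ and $R[1/f]_0=\cO(\cU)^G$.
\end{lemma}

\begin{proof}
Since $f_0$ comes from $\cB^3$, we have $\deg_af_0\le4$ for $a\ge1$. The root vector $X_0$ acts only on $H_1+H_2$. Every member of the two chains other than $E_2=H_1$ either contains $H_1+H_2$ or is orthogonal to it. So $X_0$ kills every factor of $f_0$ except $P_2=\langle e_1\wedge e_{-1},\phi_2\rangle$ and $Q_2=-2(e_1,\phi_1)(e_{-1},\phi_1)$. Both of these have $\deg_0=1$, so $\deg_0f_0=3$. Hence $f\in t_0R$. Inverting $t_0$ removes the level condition in \eqref{e:R}, and this gives the last claim.

We have $\Omega_R=\omega_R/\sqrt f$, where $\omega_R=\omega_{G/U}\wedge\bigwedge_a t_a\,dt_a$ and $\omega_{G/U}$ is the invariant volume form. Away from the $t_a$, the form $\omega_R$ has no zeros or poles. The divisor $t_a=0$ is prime, with valuation $\lambda_a-\deg_a$. Choose a birational coordinate $s$ on $G/U$ with $X_a=\partial_s$. Then $\omega_{G/U}$ is $ds$ times a form in invariants of $X_a$, and the valuation is monomial with $s\mapsto-1$ and $t_a\mapsto1$. So $t_a\,ds\wedge dt_a$ has order $0$, and $\dv\omega_R=0$.
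\end{proof}

\subsection{Gram coordinates}
On $\cU$ the space $E_{2n}$ for odd $N$, or $E_{2n-2}$ for even $N$, is a direct sum of two isotropic subspaces, because $P_1'\ne0$ or $Q_2'\ne0$. So its corank is even. Its orthogonal complement is a line, or a plane containing an anisotropic vector. Hence it is nondegenerate.

The flags $F_\pm$, up to dimension $n-1$ if $N$ is even, thus extend to transversal isotropic $n$-planes. We take the first of these to be $F_+^n$. Let $J$ act by $\pm1$ on them and by $0$ on their orthogonal complement. For odd $N$, the orientation picks out a unit vector $e_0$ spanning $E_1'$.

Let $\hat\cU\to\cU$ parametrize a nonzero vector $\zeta_j\in\C\xi_j$ for each $j\ge2$, together with a nonzero vector of $F_+^c/F_+^{c-1}$ for $c=\lfloor n/2\rfloor+1$. This is a torsor under a torus $\TT$. Put
\[
B_0=\cO(\hat\cU)^G,\qquad L=\C(\hat\cU)^G.
\]
Then $B_0^\TT=\cO(\cU)^G$ and $L^\TT=K$. Let $\Omega_L$ be the form on $L$ obtained from $\Omega$ as in (V2).

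In each chain define sequences of vectors by
\[
\sigma_0=\emptyset,\qquad\sigma_1=(e_0),\qquad\sigma_j=(\zeta_j,\sigma_{j-2},J\zeta_j).
\]
Let $q_j=q(\zeta_j)$. For $1\le k\le j-2$ let $x_{j,k}$ be the product of $\zeta_j$ with the $k$-th term of $\sigma_{j-2}$. Let $\delta_{j,k}$ be the Gram determinant of the first $k$ terms of $\sigma_j$; it is a polynomial in the $q$'s and $x$'s. For $j\ge4$ put $S_j=\delta_{j,2}=q_jq_{j-2}-x_{j,1}^2$. The ring $B_0$ contains
\[
\cG=\C[q,x]\big[\,S_j^{-1}\text{ for pairs }\{j,j-2\},\ \ q_j^{-1}\text{ for $j$ in no pair}\,\big].
\]

A general point of $\hat\cU$ can be moved so that $F_\pm$ is the standard pair. Given $\sigma_{j-2}$, the $x_{j,k}$ determine the projection of $\zeta_j$ to $E_{j-2}$. Then $q_j$ determines its remaining component, which lies in one plane $H_i$, up to the action of $SO(H_i)$. The extra vector in $F_+^c/F_+^{c-1}$ uses up $SO(H)$. So the $q_j$ and $x_{j,k}$ are independent, and over $\Bbbk=\C(q,x)$ we may regard the $\zeta_j$ as fixed vectors. We get $B_0\otimes_\cG\Bbbk=\cO(Z)$ and $L=\Bbbk(Z)$, where
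\[
Z=\{F\in\cB_\Bbbk:\ F^{j-1}\perp\zeta_j,\ \ \xi_j\ne0,\ \ P_j\ne0\ \text{ for all }j\}.
\]
This is a smooth affine $\Bbbk$-variety on which $\Omega_L$ has no zeros or poles. The last factor of $\TT$ acts on it through $SO(H)$.

Let $r_{j,k}$ be the value of $q$ on the projection of $\zeta_j$ orthogonal to the first $k$ terms of $\sigma_{j-2}$. Apply Gram--Schmidt to $\sigma_{j-2}$, and let $\alpha_{j,1},\dots,\alpha_{j,j-2}$ be the spherical angles of $\zeta_j$ in the resulting frame. Then
\begin{equation}\label{e:sin}
r_{j,k}=q_j\prod_{i\le k}\sin^2\alpha_{j,i},\qquad
\delta_{j,k+1}=r_{j,k}\,\delta_{j-2,k}\quad(k\le j-2),\qquad
\delta_{j,j}=-r_{j,j-2}^2\,\delta_{j-2,j-2}.
\end{equation}
Put $a_{j,k}=\exp(\sqrt{-1}\,\alpha_{j,k})$, except that $a_{j,1}=\tan(\alpha_{j,1}/2)$ when $\{j,j-2\}$ is a pair. The rational field $\tilde\Bbbk=\C(\sqrt{q_j},a_{j,k})$ is a finite extension of $\Bbbk$, and it contains every $\sqrt{\delta_{j,k}}$.

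\subsection{Consecutive minors}\label{s:minors}
Consider a split quadratic space of dimension $2m$, and let $OG_m$ be one family of its Lagrangians $\Lambda$. Let $w_1,\dots,w_{2m-2}$ be vectors such that every interval $w_a,\dots,w_b$ containing $w_{m-1}$ and $w_m$ has nonzero Gram determinant. For $1\le i\le m-1$, let $D_i$ be the Gram determinant of the middle $2i$ vectors. Let $\tau_i$ be the determinant of the pairing between $w_i,\dots,w_{i+m-1}$ and $\Lambda$. Put
\[
Y=\{\tau_1\cdots\tau_{m-1}\ne0\}\subset OG_m,\qquad\Omega_Y=\omega_{OG_m}/\tau_1\cdots\tau_{m-1}.
\]

\begin{lemma}\label{l:Y}
Over a field containing all $\sqrt{D_i}$ there are birational coordinates $y$ on $Y$ with $\Omega_Y=(D_1\cdots D_{m-1})^{-1/2}\bigwedge d\log y$.
\end{lemma}

\begin{proof}
Let $W$ be the span of the $w_i$, and let $e,e^*$ be a hyperbolic basis of $W^\perp$. Modulo $e^*$, a general $\Lambda$ is spanned by a Lagrangian $\Lambda'\subset W$ and a vector $e+p$ with $p\in W/\Lambda'$. In these terms $\omega_{OG_m}=dp\wedge\omega_{OG_{m-1}}$.

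Let $\tau_i'$ be the determinant of the pairing between $w_{i+1},\dots,w_{i+m-1}$ and $\Lambda'$. Represent $p$ by a vector orthogonal to $w_1,\dots,w_{m-1}$, with coordinates $p_k=(p,w_k)$ for $k\ge m$. Then $dp=\tau_0'D_{m-1}^{-1/2}\bigwedge dp_k$. Also $\tau_i$ equals $\pm\tau'_{i-1}p_{i+m-1}$ plus a combination of earlier coordinates. Hence
\[
\Omega_Y=D_{m-1}^{-1/2}\bigwedge d\log\tau_i\wedge\frac{\omega_{OG_{m-1}}}{\tau_1'\cdots\tau_{m-2}'}.
\]
Now apply induction to $w_2,\dots,w_{2m-3}$ in $W$.
\end{proof}

We use this as follows. If $N$ is even, the quadratic space is $V$ and $m=n$. If $N$ is odd, it is the orthogonal sum of $V$ and a unit vector $w$, and $m=n+1$; we identify $\Lambda$ with $F^n=\Lambda\cap V$. To form the sequence $(w_i)$, take the longest sequence $\sigma_j$ of each chain. Write the longer of the two in reverse, then $w$ if $N$ is odd, then the other. The chains are orthogonal, so the intervals are nondegenerate as required, and
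\begin{equation}\label{e:D}
D_i=\begin{cases}\delta_{n,i}\,\delta_{n-1,i-1}&N\text{ odd},\\ \delta_{n-1,i}\,\delta'_{n-1,i}&N\equiv2\bmod4,\\ \delta_{n,i+1}\,\delta'_{n-2,i-1}&N\equiv0\bmod4.\end{cases}
\end{equation}
In the first line the parity of the first index determines the chain.

Let $T_j$ be the pairing of $\phi_n$ with the wedge product of $\varepsilon_j$ and all the vectors $\zeta_i\ne\zeta_j$, from either chain, with $i\ge j$. The $n$-planes that occur here, with $w$ added if $N$ is odd, are exactly the spans of $m$ consecutive $w_i$. So the $\tau_i$ are the functions $\sqrt{\delta_{j,j}}\,T_j$, up to order and constants.

\begin{prop}\label{p:toric}
There are birational coordinates $y$ on $Z$ over $\tilde\Bbbk$ such that
\[
\Omega_L=\bigwedge d\log y\wedge\bigwedge d\log q_j\wedge\bigwedge d\log a_{j,k}.
\]
In particular $\Omega_L$ is toric and $\Omega$ is logarithmic.
\end{prop}

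\begin{proof}
We describe $F$ by $F^n$ and the points $[\zeta_j]\in\PP(E_j)$. Signs are ignored.

For odd $N$ put $\phi_{j-1}=\iota_{\zeta_j}\phi_j$. The map $E_j\to(F^j)^*$ has determinant $T_j$, and this is the Jacobian of the substitution. We have $P_j=T_j$ and $\xi_j=T_j\zeta_j$.

For even $N$ we need one more coordinate $b_j$ for each even $j<n$. Put
\begin{equation}\label{e:b}
\phi_j=\iota_{\zeta_j+b_j\zeta_j'}\phi_{j+1},\qquad\phi_{j-1}=\iota_{\zeta_j'}\phi_j.
\end{equation}
The Jacobian is $T_jT_j'$. We have $P_j=b_jT_j$, $P_j'=T_j'$, $\xi_j=T_j\zeta_j$ and $\xi'_j=T'_j\zeta'_j$. If $n$ is even we begin with $\phi_{n-1}=\iota_{\zeta_n}\phi_n$, which has Jacobian $T_n$ and gives $\xi_n=T_n\zeta_n$.

In all cases
\[
\frac{\omega_\cB}{\sqrt{f^\circ}}=q_n^{-\kappa/2}\,\frac{\omega_{OG_m}}{\prod T_j}\wedge\bigwedge d\log b_j\wedge\bigwedge_{j\ge2}\frac{\omega_{\PP(E_j)}}{\sqrt{q_j}}.
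\]
By \eqref{e:sin} and \eqref{e:D}, $q_n^\kappa\prod_iD_i=\prod_j\big(\delta_{j,j}\prod_{k=0}^{j-2}r_{j,k}\big)$. So Lemma \ref{l:Y} turns the right side into
\[
\bigwedge d\log y\wedge\bigwedge_{j\ge2}\frac{\omega_{\PP(E_j)}}{q_j\prod_{k=1}^{j-2}\sqrt{r_{j,k}}},
\]
where the $b_j$ are counted among the $y$.

In spherical coordinates, $\omega_{\PP(E_j)}$ is $q_j^{j/2}\prod_k\sin^{j-1-k}\alpha_{j,k}$ times $\bigwedge_kd\alpha_{j,k}\wedge d\beta_j$, where $\beta_j$ is the angle in the last plane. The denominator cancels this coefficient exactly. The angles $\beta_j$ are translated by $T$, and passing to $L$ replaces the $d\beta_j$ by the $d\log q_j$. Finally, replacing $f^\circ$ by $f_0$ divides the form by $\sin\alpha_{j,1}$ for each pair, and $d\alpha/\sin\alpha=d\log\tan(\alpha/2)$.
\end{proof}

\section{The toric degeneration}

\subsection{Boundary strata}
Let $Z_1$ be a smooth affine $\Bbbk$-variety with a volume form that has no zeros or poles on it. Write $Z_1\rightsquigarrow Z_2$ if $Z_1$ is the complement of a smooth prime divisor $Z_2$ in a smooth affine variety, and the form has a simple pole along $Z_2$. Then the residue has no zeros or poles on $Z_2$. Moreover every regular function on $Z_2$ is the residue of one on $Z_1$.

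\begin{lemma}\label{l:ZY}
If $N$ is odd then $Z\cong Y$. If $N$ is even there is a sequence $Z\rightsquigarrow\dots\rightsquigarrow Y$.
\end{lemma}

\begin{proof}
For odd $N$, the condition $P_j\ne0$ forces $F^{j-1}=F^j\cap\zeta_j^\perp$. So the formulas in the proof of Proposition \ref{p:toric} give the isomorphism.

For even $N$, let $Z^+$ be defined like $Z$, but without the conditions $P_j\ne0$ from the first chain. Like $Z$, it is smooth and irreducible. It is affine because the remaining factors of $f_0$ still have ample weight in $F$.

For even $j<n$ we can move $F^j$ in the pencil between $F^{j-1}$ and $F^{j+1}$. This changes only $P_j$ and $P_j'$, and the condition $P_j'\ne0$ removes one point of the pencil. So $Z^+$ is a bundle whose fibers are products of affine lines, and $P_j/P_j'$ is affine linear on the $j$-th line.

Suppose $P_j$ vanishes on a whole line, so that $\zeta_j\perp F^{j+1}$. If $j+1=n$, the anisotropic vector $\zeta_j$ lies in $F^n$, which is absurd. Otherwise $E_{j+2}\cap(F^{j+1})^\perp$ contains both $\zeta_j$ and $\zeta_{j+2}$, which contradicts $\xi_{j+2}\ne0$. So the divisors $P_j=0$ cross normally and have irreducible intersections. We pass to them one at a time.

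On the last intersection, $F^j=F^{j+1}\cap\zeta_j^\perp$ and $F^{j-1}=F^j\cap\zeta_j'^\perp$. If $n$ is even then also $F^{n-1}=F^n\cap\zeta_n^\perp$. Thus $F$ is given by \eqref{e:b} with all $b_j=0$, and the remaining conditions say that every $T_j$ and $T_j'$ is nonzero.
\end{proof}

The next step is modeled on the Gelfand--Tsetlin degeneration.

\begin{lemma}\label{l:conics}
There is a sequence $Y\rightsquigarrow\dots\rightsquigarrow O_1\times\dots\times O_{m-1}$, where $O_i$ is a smooth conic with two points removed, and these points have field of definition $\Bbbk(\sqrt{D_i})$.
\end{lemma}

\begin{proof}
If $m=2$ then $Y$ is such a conic. Let $m\ge3$. On the affine variety $\tau_1\ne0$ write $w_{m+a}\equiv\sum_{b\le m}c_{ab}w_b$ modulo $\Lambda$. Then $\tau_{k+1}/\tau_1=\pm\det(c_{ab})_{a,b\le k}$, and $\Lambda$ contains $l=w_{m+1}-\sum_bc_{1b}w_b$.

For $0\le k\le m-2$, let $M_k$ be the locus $c_{11}=\dots=c_{1k}=0$. On it $l$ lies in the smooth irreducible quadric of isotropic vectors in $w_{m+1}+\langle w_{k+1},\dots,w_m\rangle$. The variety $M_k$ is open in an $OG_{m-1}$-bundle over this quadric. So $M_k$ is smooth and irreducible, and $c_{1k}$ is a reduced equation for it in $M_{k-1}$. On $M_{k-1}$ we have
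\[
\tau_{k+1}/\tau_1=\pm c_{1k}\gamma_k,\qquad\gamma_k=\det(c_{ab})_{2\le a\le k,\ b\le k-1}.
\]
Let $Y_k\subset M_k$ be the set where $\gamma_1\cdots\gamma_k\,\tau_{k+2}\cdots\tau_{m-1}\ne0$. Then $Y=Y_0\rightsquigarrow Y_1\rightsquigarrow\dots\rightsquigarrow Y_{m-2}$, provided $Y_{m-2}$ is not empty. We now identify $Y_{m-2}$.

There $l$ lies on a conic $O_1$ in $\Pi=\langle w_{m-1},w_m,w_{m+1}\rangle$. The points at infinity of $O_1$ are the isotropic lines of $\langle w_{m-1},w_m\rangle$. Define $z\in(\Pi\cap l^\perp)/l$ by $l\wedge z=\iota_l(w_{m-1}\wedge w_m\wedge w_{m+1})$. Up to sign, $q(z)$ is the Gram determinant of these three vectors. So $l^\perp/l=\Pi^\perp\oplus\Bbbk z$ is a quadratic space independent of $l$.

Write $\bar w_i$ for the projection of $w_i$ to $\Pi^\perp$. The condition $\gamma_k\ne0$ says that $\langle w_k,\dots,w_{m+k}\rangle$ meets $\Lambda$ only in $l$. For $k=1$ this is the condition $\tau_1\ne0$. Equivalently, $\Lambda/l$ is transversal to the span of the $m-1$ consecutive terms starting at $\bar w_k$ in
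\[
\bar w_1,\dots,\bar w_{m-2},\ z,\ \bar w_{m+2},\dots,\bar w_{2m-2}.
\]
Thus $Y_{m-2}=O_1\times Y'$, where $Y'$ is attached to this shorter sequence. Its intervals containing $z$ have, up to sign, the Gram determinants of the corresponding old intervals. In particular $D_i'=\pm D_{i+1}$, and we finish by induction.
\end{proof}

In our situation the last conic $O_{m-1}$ is a single orbit of $SO(H)\cong\mathbb G_m$, and $SO(H)$ acts trivially on the others. Let $y_0$ be a $\TT$-homogeneous coordinate on $O_{m-1}$.

\subsection{The flag}
We define valuations on $L=L_0$ and on its successive residue fields $L_i$ in four stages.
\begin{enumerate}
\item Follow Lemmas \ref{l:ZY} and \ref{l:conics} from $Z$ to $O_1\times\dots\times O_{m-1}$.
\item For $i=1,\dots,m-2$ in turn, pass to the closed point at infinity of $O_i$. Lemma \ref{l:ram} shows that these $D_i$ are independent modulo squares, so we arrive at $\Bbbk(\sqrt{D_1},\dots,\sqrt{D_{m-2}})(y_0)$.
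\item Send the variables $x_{j,k}$ to infinity one at a time, in decreasing order of $j$ and then of $k$. Skip $x_{j,1}$ when $j$ is marked.
\item Pass to $S_j=0$ for each marked $j$, in decreasing order.
\end{enumerate}
In (3) and (4) we give $y_0$ the value $0$, and extend the valuation to the square roots; the extension is unique by Lemma \ref{l:ram}. What remains of $\Bbbk(y_0)$ is the function field of a torus on which $\TT$ acts transitively with finite kernel. We complete to a flag $v$ on $L$ by weight valuations.

All these constructions commute with rescaling the $\zeta_j$ and with $SO(H)$, so they are $\TT$-invariant. Since $\TT$ still acts with finite kernel at the end, no step of (1)--(4) is a weight valuation. So these steps restrict to a flag on $K$, with $K_i=L_i^\TT$.

Every step is an lc place, with the exception of $S_4=0$. For (1) this is part of the definition of $\rightsquigarrow$. In (2), the form has no zeros or poles on $\prod O_i$, which is geometrically a torus. It is logarithmic, so it is a multiple of the Haar form. In (3) and (4), the valuation is induced by $a_{j,k}\to0$ in the coordinates of Proposition \ref{p:toric}. The exceptional step $S_4=0$, when it occurs, is the last step of the flag on $K$.

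\begin{lemma}\label{l:ram}
The values of $D_1,\dots,D_{m-2}$ are linearly independent in $v(\Bbbk^*)/2v(\Bbbk^*)$. Hence $v$ is totally ramified in the extension of $\Bbbk$ generated by their square roots.
\end{lemma}

\begin{proof}
For each marked $j$ replace the generator $q_{j-2}$ of $\Bbbk$ by $S_j$. The values of the resulting generators are a basis of $v(\Bbbk^*)$. Write $\equiv$ for equality of values modulo $2$. If $j$ is marked then $q_{j-2}=(S_j+x_{j,1}^2)/q_j\equiv q_j$.

Let $2\le k\le j-1$. The determinant $\delta_{j,k}$ is quadratic in $x_{j,k-1}$, with leading coefficient $-\delta_{j-2,k-2}$. Among its variables $x_{j,k-1}$ is the first to be sent to infinity, unless it is skipped. So $\delta_{j,k}\equiv\delta_{j-2,k-2}$, except that $\delta_{j,2}=S_j$ for marked $j$.

Apply this repeatedly in \eqref{e:D}. For odd $N$ we get $D_i\equiv q_{n+1-i}$, and these are independent. For even $N$ the $D_i$ are equivalent, in some order, to
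\[
S_j\quad(j\text{ marked}),\qquad\qquad q_jq_j'\quad(j\text{ even},\ 2\le j<n).
\]
The $S_j$ are independent of each other and of the $q$'s. Since $j$ is marked in only one chain, one factor of $q_{j-2}q'_{j-2}$ is a basis element not equivalent to any $q_i$ or $q_i'$ with $i\ge j$. So the products are independent as well.
\end{proof}

\begin{prop}\label{p:check}
The flag on $K$ satisfies conditions (a) and (b) of Proposition \ref{p:crit} for $A_0=\cO(\cU)^G$.
\end{prop}

\begin{proof}
Let $B_i\subset L_i$ be the residues of $B_0$. They are graded by $\TT$, and $B_i^\TT=A_i$. We first record what they contain.

In stages (1) and (2), $B_i$ contains $\cG$, and $B_i\otimes_\cG\Bbbk$ contains $\cO(Z_i)$. Here $Z_i$ is the current stratum in (1), and the product of the remaining conics in (2). The field $L_i$ is the function field of $Z_i$ over a finite extension of $\Bbbk$, and the residue form has no poles on this smooth variety. Put $L_i^\flat=\Bbbk(Z_i)$.

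In stages (3) and (4), let $L_i^\flat$ be the residue field of $\Bbbk(y_0)$. In (3), $B_i$ contains the subring $\cG_i\subset\cG$ in the remaining variables. In (4), $(L_i^\flat)^\TT$ is generated by the $\sin^2\alpha_{j,1}$ for the remaining marked $j$. The ring $A_i$ then contains
\begin{equation}\label{e:last}
\sin^{-2}\alpha_{j,1}=q_jq_{j-2}/S_j\quad\text{for the remaining pairs},\qquad\sin^2\alpha_{4,1}=S_4/q_4q_2.
\end{equation}

\emph{Condition (b).} We claim that $\Frac A_i\supset(L_i^\flat)^\TT$. In stage (4) this is clear from \eqref{e:last}. The degrees occurring in $\cG$, or in $\cG_i$, form a subgroup of finite index among the characters of $\TT$ that are trivial on its last factor. In stages (1) and (2), $\cO(Z_i)$ has elements of both signs for the last factor, because $y_0^{\pm1}$ are iterated residues of such elements. So an invariant in $L_i^\flat$ is a ratio of two elements of $B_i$ whose common degree can be shifted to zero. This proves the claim.

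By Lemma \ref{l:ram}, $v$ is totally ramified in $L_i/L_i^\flat$. Indeed, in stage (2), after $k$ conics, the extension is generated by $\sqrt{D_1},\dots,\sqrt{D_k}$, while the remaining conics adjoin only the other square roots to the residue field of $L_i^\flat$. In stages (3) and (4) it is a residue extension of the one in the lemma. So the conjugates of $h\in K_i$ over $L_i^\flat$ all have the same value. The minimal polynomial of $h$ over $L_i^\flat$ is $\TT$-invariant, so its coefficients lie in $\Frac A_i$. This gives (b).

\emph{Condition (a).} Suppose $u$ is an lc place of $K_i$ that is nonnegative on $A_i$. Given finitely many homogeneous elements of $B_i$, we can choose $\eta$ in (V2) so that $u$ extends to an lc place of $L_i$ that is nonnegative on all of them. This follows from the Farkas lemma, since $u$ is nonnegative on their monomials of degree zero. We apply it to generators of $\cG$ or $\cG_i$, and in stages (1) and (2) also to elements generating $\cO(Z_i)$ over $\Bbbk$.

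By Proposition \ref{p:toric}, $u$ extends further to a monomial valuation on a torus whose characters include the $\sqrt{q_j}$ and the remaining $a_{j,k}$. Therefore
\[
u(\sin\alpha_{j,1})=|u(a_{j,1})|\quad\text{for a pair }\{j,j-2\},\qquad u(\sin\alpha_{j,k})=-|u(a_{j,k})|\quad\text{otherwise}.
\]
In stage (4), the elements \eqref{e:last} show that $u$ vanishes on all remaining $a_{j,1}$. So $u$ is trivial on $(L_i^\flat)^\TT$, and hence on $K_i$. This is a contradiction.

In the other stages, $u(q_j)=0$ when $j$ is in no pair. For a pair,
\[
0=u(S_j)=u(q_j)+u(q_{j-2})+2u(\sin\alpha_{j,1})
\]
is a sum of nonnegative terms, so each term vanishes. For every remaining $(j,k)$, the element $\delta_{j,k+1}$ lies in $\cG$ or $\cG_i$. By \eqref{e:sin} it is, up to sign, a product of $q$'s and squares of sines, one of which is $\sin^2\alpha_{j,k}$. All these factors have $u\le0$, so $u(a_{j,k})=0$. Thus $u$ is trivial on $\Frac\cG$ or $\Frac\cG_i$.

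In stage (3) this makes $u$ trivial on $K_i$. In stages (1) and (2) it shows that $u$ has a center on the smooth variety above, where the form has no poles. Neither is possible for an lc place.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{t:three}]
By (C2) and \eqref{e:R}, $R$ is a normal graded domain. The form $\Omega$ is logarithmic by Proposition \ref{p:toric}. Lemma \ref{l:div} gives $-\dv\Omega_R=\frac12\dv f$ and $R[1/f]_0=\cO(\cU)^G$. All steps of our flag but possibly the last are lc places. The field $K_{d-1}$ is a subfield of the function field of a torus, so it is rational by L\"uroth's theorem. By Propositions \ref{p:check} and \ref{p:crit}, the semigroup $\Sigma=\Sigma(R,v)$ is finitely generated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} and Corollary \ref{c:main}]
The ring $\C[\Sigma_\Gamma]$ is a ring of torus invariants in a tensor power of $\C[\Sigma]$, so it is finitely generated. Let $\cV$ be the algebra of conformal blocks over $\C[[s]]$, and let $\cV_0$ be its special fiber. Refine the filtration of (C1) by the valuation of Theorem \ref{t:three} at each vertex. The associated graded ring of $\cV_0$ is then $\C[\Sigma_\Gamma]$.

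Choose homogeneous $x_1,\dots,x_r\in\cV$ lifting generators of $\Sigma_\Gamma$. They generate $\cV_0$, and hence $\cV$ by Nakayama's lemma. As usual \cite{An}, there are integer weights $k_i$ and finitely many homogeneous relations in $\cV_0$ whose parts of lowest weight generate the ideal of $\C[\Sigma_\Gamma]$. By flatness these relations lift to $\cV$.

Put $s=\tau^e$, and let $\cV'$ be the $\C[[\tau]]$-algebra generated by the $\tau^{-k_i}x_i$ inside $\cV\otimes\C((\tau))$. It is flat and has the same generic fiber as $\cV$. For $e\gg0$ the lifted relations show that $\cV'/\tau\cV'$ is a quotient of $\C[\Sigma_\Gamma]$. The two rings have the same dimension in each degree, so they are equal. This proves the theorem.

For the corollary, take $\Proj$ of the subalgebra of $\cV'$ along a ray of degrees. Its special fiber is $\Proj$ of the algebra of a finitely generated subsemigroup of a lattice. The statement about Verlinde numbers follows by comparing the graded pieces of the two fibers.
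\end{proof}

\end{document}
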